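\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}

\title{A Short Proof of the Class Size Criterion\\ for Abelian Sylow Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group whose $p$-elements all have class size prime to $p$. It is known that the Sylow $p$-subgroups of $G$ are then abelian, unless $p$ is $3$ or $5$ and $G$ involves a simple group from a short list. We give a simpler proof of this theorem. The reduction to simple groups becomes a single application of Burnside's fusion lemma, and does not use the classification. Most simple groups are then excluded by one observation: $G$ has no subgroup $C_p\wr C_p$.
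\end{abstract}

\section{Introduction}

Brauer asked whether the character table of a finite group detects if its Sylow $p$-subgroups are abelian \cite[Problem 12]{Brauer}, and Kimmerle and Sandling proved that it does \cite{KS}. An obvious necessary condition, visible in the table, is that $p$ divides the class size of no $p$-element. For $p=2$ this is also sufficient, by a theorem of Camina and Herzog \cite{CH} for which Henke later found an elementary proof \cite{Henke}. Navarro and Tiep showed that it is sufficient whenever $p\neq 3,5$ \cite{NT}. We use Brough's name \cite{Brough} for the groups in which sufficiency fails.

\begin{df}
A $p$-element of a finite group $G$ is \emph{$p$-central} if its class size is prime to $p$. The group $G$ is a \emph{$cl_p$ group} if all of its $p$-elements are $p$-central, but its Sylow $p$-subgroups are not abelian.
\end{df}

\begin{thm}[\textbf{Main Theorem}]\label{Main}
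Every $cl_p$ group has a composition factor $S$ such that one of the following holds.
\begin{enumerate}
 \item $p=3$ and $S$ is the Tits group ${}^2F_4(2)'$, the Janko group $J_4$ or the Rudvalis group $Ru$;
 \item $p=3$ and $S={}^2F_4(q)$, where $q=2^{2n+1}>2$ and $9\nmid q+1$;
 \item $p=5$ and $S$ is the Thompson group $Th$.
\end{enumerate}
In each case $S$ is itself a $cl_p$ group.
\end{thm}

With ``subquotient'' in place of ``composition factor'', this is the main theorem of \cite{Brough}. The same simple groups were found by Navarro, Solomon and Tiep \cite{NST}, who also describe the normal structure of $cl_p$ groups, and who complete the criterion for $p=3,5$ by a condition on the principal block. Thus our contribution is the proof and not the statement. The comparison below is with \cite{Brough} and with the account of \cite{NT} given there; we have not had access to the proofs in \cite{NST}.

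Navarro and Tiep reduce the problem to quasi-simple groups. Brough reaches simple groups by a ten-step analysis of a minimal example, which uses the Schreier conjecture, followed by a case-by-case study of Schur multipliers. We replace this whole reduction by Proposition~\ref{Ext}, which takes a few lines. For the simple groups, our main tool is that a $cl_p$ group cannot contain $C_p\wr C_p$. Unlike a comparison of the exponents of a Sylow subgroup and its centre, this can be tested in any convenient subgroup, whatever its index. In cross characteristic it leaves only $PSL_p(q)$ and $PSU_p(q)$, three exceptional families for $p=3$, and one for $p=5$. Each of these is settled by one explicit element, so we need no tables of centralisers in groups of Lie type.

We do keep several ideas from \cite{Brough}: the use of Weir's theorem and of regular unipotent elements, the diagonal element in Proposition~\ref{Classical}, and the subgroup $SU_3(q)$ in Lemma~\ref{Ree}. The centralisers which we compute in Lemmas~\ref{Three} and~\ref{Five} are ones that Brough takes from tables. As in the earlier work, the simple groups are treated using the Classification of Finite Simple Groups, and the sporadic ones using the Atlas \cite{Atlas}.

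By Sylow's theorem, a $p$-element is $p$-central exactly when it lies in the centre of some Sylow $p$-subgroup; we use this freely. We write $m_p$ for the $p$-part of an integer $m$. For $\epsilon=\pm1$, the symbols $SL_n^\epsilon(q)$ and $E_6^\epsilon(q)$ mean $SL_n(q)$ and $E_6(q)$ if $\epsilon=1$, and $SU_n(q)$ and ${}^2E_6(q)$ if $\epsilon=-1$; similarly for $GL$ and $PSL$. Unitary matrices are written in an orthonormal basis.

\section{Preliminary results}

Everything in this section is elementary. Lemma~\ref{Inherit} and Proposition~\ref{Ext} give the reduction to simple groups in Section 4, Lemma~\ref{Wreath} does most of the work in Section 3, and Proposition~\ref{Two} disposes of the prime $2$.

\begin{lm}\label{Inherit}
If every $p$-element of $G$ is $p$-central and $N\lhd G$, then $N$ and $G/N$ have the same property.
\end{lm}
\begin{proof}
The size of $x^N$ (for $x\in N$) and the size of $(xN)^{G/N}$ both divide $|x^G|$, and every $p$-element of $G/N$ is the image of a $p$-element of $G$.
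\end{proof}

\begin{prop}\label{Ext}
Suppose that every $p$-element of $G$ is $p$-central, and let $N\lhd G$. If $N$ and $G/N$ have abelian Sylow $p$-subgroups, then so does $G$.
\end{prop}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$ and let $x\in P$. Then $x$ is conjugate to some $z\in Z(P)$. So $xN$ and $zN$ are conjugate in $G/N$, and they lie in the abelian Sylow subgroup $PN/N$. By Burnside's fusion lemma they are conjugate in its normaliser, which is $N_G(P)N/N$ by the Frattini argument. Hence $x\in z^gN$ for some $g\in N_G(P)$, and $z^g\in Z(P)$. This shows that $P=Z(P)(P\cap N)$. As $P\cap N$ is abelian, so is $P$.
\end{proof}

\begin{lm}\label{Wreath}
Suppose that every $p$-element of $G$ is $p$-central.
\begin{enumerate}
 \item If $v$ and $y$ are $p$-elements of $G$ and $v$ normalises $\langle y\rangle$, then $v$ centralises $y$.
 \item $G$ has no subgroup isomorphic to $C_p\wr C_p$.
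\end{enumerate}
\end{lm}
\begin{proof}
The order of $N_G(\langle y\rangle)/C_G(y)$ divides $|y^G|$, so it is prime to $p$. This gives (1).

For (2), write $C_p\wr C_p=V\rtimes\langle c\rangle$, where $c$ permutes the coordinates of $V=\F_p^p$ cyclically. Put $y=(1,0,\dots,0)c$, so that $y^p=(1,\dots,1)$. As $v$ runs over $V$, the commutator $[y,v]=v-v^c$ runs over all vectors with coordinate sum zero, and $y^p$ is one of these. So $y^v=y^{1+p}\neq y$ for some $v\in V$, which by (1) cannot happen in $G$.
\end{proof}

The next result is the theorem of Camina and Herzog \cite{CH}, and we include a proof for completeness. Its plan, which is to show that the involutions of a Sylow subgroup commute and then to factor them out, comes from \cite{CH} and \cite{Henke}.

\begin{prop}\label{Two}
There is no $cl_2$ group.
\end{prop}
\begin{proof}
Let $G$ be a $cl_2$ group of least order, with Sylow $2$-subgroup $P$. If $s,t$ are involutions in a $2$-subgroup $R$ of $G$, then $s$ inverts $st$, so $s$ and $t$ commute by Lemma~\ref{Wreath}(1). Thus $\Omega(R)=\{g\in R\mid g^2=1\}$ is an abelian subgroup. Put $A=\Omega(P)$. Then $|\Omega(R)|\leq|A|$, with equality if $R$ is a Sylow subgroup.

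Let $x\in P$, and put $B=C_A(x)$ and $Q=B\langle x\rangle$. Choose a Sylow $2$-subgroup $R$ of $C_G(x)$ containing $Q$. It is a Sylow subgroup of $G$, and $\Omega(R)$ centralises $Q$. A Sylow $2$-subgroup of $N_G(Q)$ containing $\Omega(R)$ has no further involutions, since $|\Omega(R)|=|A|$. Hence all involutions of $N_G(Q)$ lie in its normal subgroup $C_G(Q)$. If $B\neq A$, then $x$ fixes a non-trivial element $tB$ of $A/B$, and the involution $t$ normalises $Q$ without centralising it. So $A=B\leq R$, whence $A=\Omega(R)$ and $R\leq N_G(A)$.

It follows that every $2$-element of $N_G(A)$ is $2$-central in $N_G(A)$. By Lemma~\ref{Inherit} and minimality, $N_G(A)/A$ has abelian Sylow $2$-subgroups. Then $P$ is abelian by Proposition~\ref{Ext}, a contradiction.
\end{proof}

\section{Simple groups}

In this section we prove the Main Theorem for simple groups.

\begin{thm}\label{Simple}
A finite simple group $S$ is a $cl_p$ group if and only if the pair $(S,p)$ is listed in Theorem~\ref{Main}.
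\end{thm}

We may assume that $S$ is non-abelian and, by Proposition~\ref{Two}, that $p$ is odd. Throughout, $P$ is a Sylow $p$-subgroup of $S$.

\begin{lm}
The alternating group $A_n$ is not a $cl_p$ group.
\end{lm}
\begin{proof}
If $n<p^2$ then $P$ is abelian. Otherwise $A_n$ contains $C_p\wr C_p$, and Lemma~\ref{Wreath} applies.
\end{proof}

\begin{lm}\label{Sporadic}
Theorem~\ref{Simple} holds for the sporadic groups and the Tits group.
\end{lm}
\begin{proof}
All the facts used here are in the Atlas \cite{Atlas}. In ${}^2F_4(2)'$, $J_4$ and $Ru$ for $p=3$, and in $Th$ for $p=5$, the group $P$ is extraspecial of order $p^3$ and the non-trivial $p$-elements form one class. So these are $cl_p$ groups. The Sylow $3$-subgroups of $O'N$ are abelian. For every other pair with $p^3$ dividing $|S|$, the table gives a class of $p$-elements whose size is divisible by $p$.
\begin{center}
\begin{tabular}{c|l||c|l}
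Class & Groups & Class & Groups\\
\hline
$3A$ & $J_3$, $Co_1$, $HN$, $Th$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $B$, $M$ & $7A$ & $He$, $Fi_{24}'$, $M$\\
$3B$ & $M_{12}$, $M_{24}$, $J_2$, $He$, $McL$, $Co_2$ & $7B$ & $O'N$\\
$9A$ & $Suz$, $Co_3$, $Ly$ & $11B$ & $J_4$\\
$5A$ & $Co_1$, $HN$, $B$, $M$ & $13A$ & $M$\\
$5B$ & $HS$, $McL$, $Co_2$, $Co_3$, $Ru$, $Ly$ & &
\end{tabular}
\end{center}
In the remaining cases $|P|\leq p^2$, so $P$ is abelian.
\end{proof}

By the classification, we may now write $S=\bG^F/Z(\bG^F)$, where $\bG$ is a simple, simply connected algebraic group and $F$ is a Steinberg endomorphism. Fix an $F$-stable maximal torus $\bT_0$ in an $F$-stable Borel subgroup $\bB$. Let $\bU$ be the unipotent radical of $\bB$ and $W$ the Weyl group.

\begin{lm}
If $\bG$ has characteristic $p$, then $S$ is not a $cl_p$ group.
\end{lm}
\begin{proof}
The centre of $\bG^F$ is a $p'$-group, and we take $P$ to be the image of $\bU^F$. Let $\bU^*$ be the product of the non-simple positive root subgroups, so that $\bU/\bU^*$ is the direct product of the simple root subgroups. An element of $\bU$ is regular if all its coordinates in this product are non-trivial, and then $\bB$ is the only Borel subgroup containing it \cite[Proposition 5.1.3]{Carter}. So the image in $S$ of a regular element of $\bU^F$ lies in no Sylow $p$-subgroup other than $P$. If it is $p$-central, it must lie in $Z(P)$.

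It is therefore enough to show that the regular elements of $\bU^F$ generate it. By the Lang--Steinberg theorem $\bU^F$ maps onto $(\bU/\bU^*)^F$. This is a direct product of non-trivial $p$-groups, one for each $F$-orbit of simple roots, and an element of $\bU^F$ is regular when all these components are non-trivial. In a group of order at least $3$, every element is a product of two non-trivial elements. Hence every element of $\bU^F$ is a product of two regular elements of $\bU^F$.
\end{proof}

For the rest of the section, $p$ is not the characteristic of $\bG$.

\subsection{The classical simple groups of Lie type}

The following lemma will serve for the exceptional groups as well.

\begin{lm}\label{SL}
If $p\mid q-\epsilon$ and $n>p$, then every quotient of $SL_n^\epsilon(q)$ by a central subgroup contains $C_p\wr C_p$.
\end{lm}
\begin{proof}
There is a group $C_p\wr C_p$ of monomial matrices in $GL_p^\epsilon(q)$. Embed it in $SL_n^\epsilon(q)$ by $g\mapsto\mathrm{diag}(g,(\det g)^{-1},1,\dots,1)$. The image meets the centre trivially: if $n=p+1$ the centre is a $p'$-group, and otherwise each matrix in the image has a diagonal entry $1$.
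\end{proof}

\begin{prop}\label{Classical}
No classical simple group is a $cl_p$ group.
\end{prop}
\begin{proof}
Suppose that $S$ is one. By Weir's theorem \cite{Weir}, for odd $p\nmid q$ a Sylow $p$-subgroup of a general linear, unitary, symplectic or orthogonal group over $\F_q$ is a direct product of cyclic groups and groups $C_{p^a}\wr C_p\wr\dots\wr C_p$. Such a group is abelian or contains $C_p\wr C_p$, so by Lemma~\ref{Wreath} it is not isomorphic to $P$. Passing from the full classical group to $S$ changes the Sylow $p$-subgroup only when $S=PSL_n^\epsilon(q)$ and $p\mid q-\epsilon$, so we are in this case. If $n<p$ then the diagonal matrices contain a Sylow $p$-subgroup, and $n>p$ is excluded by Lemmas~\ref{Wreath} and~\ref{SL}. Thus $n=p$.

Let $\zeta\in\F_{q^2}^*$ have order $(q-\epsilon)_p$, and put $x=\mathrm{diag}(\zeta,\zeta^{-1},1,\dots,1)\in SL_p^\epsilon(q)$. If $p=3$ then $\zeta$ has order at least $9$, since otherwise $|P|=9$. The centraliser of $x$ in $GL_p^\epsilon(q)$ is $GL_1^\epsilon(q)^2\times GL_{p-2}^\epsilon(q)$, which has elements of every possible determinant. So the class size of $x$ in $SL_p^\epsilon(q)$ is the same as in $GL_p^\epsilon(q)$, namely
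\[
 q^{2p-3}\cdot\frac{q^{p-1}-1}{q-\epsilon}\cdot\frac{q^p-\epsilon}{q-\epsilon},
\]
and the last factor is divisible by $p$.

If $x$ is conjugate to $\lambda x$ for a scalar $\lambda$ with $\lambda^p=1$, then $\lambda=1$. Indeed for $p\geq5$ the only repeated eigenvalue of $x$ is $1$, and for $p=3$ no eigenvalue of $x$ has order $3$. So the class of $x$ maps bijectively onto a class of $S$, and the image of $x$ is not $p$-central.
\end{proof}

\subsection{The exceptional simple groups of Lie type}

Besides the order formulae \cite[Table 24.1]{MT}, we use four standard facts. In (B) and (C), $S$ is defined over $\F_q$ and is not a Suzuki or Ree group.
\begin{enumerate}
 \item[(A)] If $p\nmid|W|$, then $P$ is abelian \cite[II, Corollary 5.19]{SS}.
 \item[(B)] Write the order formula as $|\bG^F|=q^N\prod_d\Phi_d(q)^{a(d)}$, with $\Phi_d$ the cyclotomic polynomials, and let $e$ be the order of $q$ modulo $p$. Then $p\mid\Phi_d(q)$ only if $d=ep^i$ with $i\geq 0$, and $\bG^F$ contains a torus of order $\Phi_e(q)^{a(e)}$ \cite[Theorem 25.11 and Lemma 25.13]{MT}. So $P$ is abelian unless $a(ep^i)>0$ for some $i\geq1$.
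 \item[(C)] Let $F$ act on the cocharacter lattice of $\bT_0$ as $q\phi$, with $\phi$ a diagram automorphism. For each $w\in W$ there is an $F$-stable maximal torus on whose cocharacter lattice $F$ acts as $qw\phi$ \cite[Section 25.1]{MT}.
 \item[(D)] If $x$ lies in a maximal torus $\bT$, then $\mathbf{C}=C_{\bG}(x)$ is the connected reductive group generated by $\bT$ and the root subgroups $\bU_\beta$ with $\beta(x)=1$ \cite[Theorems 14.2 and 14.16]{MT}. If also $x\in\bG^F$, then $|\mathbf{C}^F|=|(Z(\mathbf{C})^\circ)^F|\cdot|[\mathbf{C},\mathbf{C}]^F|$ \cite[Section 2.9]{Carter}.
\end{enumerate}

\begin{lm}\label{Ree}
Theorem~\ref{Simple} holds for the Suzuki and Ree groups.
\end{lm}
\begin{proof}
By (A) we need only consider $p=3$ and $S={}^2F_4(q)$ with $q=2^{2n+1}$. This group contains $SU_3(q)$ \cite{Malle} with index $q^9(q^6+1)(q^2+1)(q-1)$, which is prime to $3$. So we may take $P\leq SU_3(q)$.

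Suppose that $S$ is a $cl_3$ group. As $P$ is a non-abelian $3$-group, it is absolutely irreducible on the natural $3$-dimensional module. So $Z(P)$ consists of scalars of determinant $1$, and every non-trivial $3$-element of $S$ has order $3$. Since $SU_3(q)$ has elements of order $q+1$, we get $9\nmid q+1$.

Conversely, if $9\nmid q+1$ then $|P|=27$. The subgroup ${}^2F_4(2)'$ then has index prime to $3$ in $S$. It is a $cl_3$ group by Lemma~\ref{Sporadic}, and hence so is $S$.
\end{proof}

\begin{lm}\label{Few}
Let $S$ be an exceptional $cl_p$ group other than a Suzuki or Ree group. Then either $p=3$ and $S$ is $G_2(q)$ or ${}^3D_4(q)$, or $p=5$ and $S=E_8(q)$ with $5\mid q^2+1$.
\end{lm}
\begin{proof}
The integers $d$ with $a(d)>0$ which have a prime factor greater than $3$ are $5$ for $E_6$; $10$ for ${}^2E_6$; $5,7,10,14$ for $E_7$; and $5,7,10,14,15,20,30$ for $E_8$. There are none for the other types. So if the conclusion fails, then (B) and $e\mid p-1$ show that $p\mid q-\epsilon$ for some $\epsilon=\pm1$, and that one of the following holds:
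\begin{itemize}
 \item $p=3$ and $S$ is $F_4(q)$, $E_6^{\pm}(q)$, $E_7(q)$ or $E_8(q)$;
 \item $p=5$ and $S$ is $E_6^\epsilon(q)$, $E_7(q)$ or $E_8(q)$;
 \item $p=7$ and $S$ is $E_7(q)$ or $E_8(q)$.
\end{itemize}
We show that $S$ then contains $C_p\wr C_p$, contrary to Lemma~\ref{Wreath}. Both groups $E_6^\pm(q)$ contain $F_4(q)$ \cite[Sections 4.10 and 4.11]{Wilson}, so we may omit them when $p=3$. In the other cases $\epsilon\cdot\mathrm{id}\in W\phi$, so by (C) there is a maximal torus on which $F$ acts as $t\mapsto t^{\epsilon q}$. All subsystem subgroups relative to this torus are $F$-stable. In each case the extended Dynkin diagram has a subdiagram of type $A_p$. The corresponding subgroup gives a quotient of $SL_{p+1}^\epsilon(q)$ by a central subgroup inside $S$, and Lemma~\ref{SL} applies.
\end{proof}

In the three families that remain, $S=\bG^F$.

\begin{lm}\label{Three}
Neither $G_2(q)$ nor ${}^3D_4(q)$ is a $cl_3$ group.
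\end{lm}
\begin{proof}
Let $3\mid q-\epsilon$, let $\alpha$ be the highest root, and put $\mathbf{K}=\langle\bU_\alpha,\bU_{-\alpha}\rangle$, so that $\mathbf{K}^F\cong SL_2(q)$. The roots orthogonal to $\alpha$ define an $F$-stable semisimple subgroup $\mathbf{H}$ which commutes with $\mathbf{K}$. In $G_2$ it has type $A_1$, and $|\mathbf{H}^F|=|SL_2(q)|$. In $D_4$ it has three factors $A_1$ permuted cyclically by $F$, and $|\mathbf{H}^F|=|SL_2(q^3)|$.

Take $x\in\mathbf{K}^F$ of order $3$. It is $\mathbf{K}$-conjugate to $\alpha^\vee(\omega)$, where $\omega$ is a primitive cube root of unity. As $\alpha$ is long, $|\langle\beta,\alpha^\vee\rangle|\leq2$ for every root $\beta$. So $\beta(\alpha^\vee(\omega))=1$ exactly when $\beta$ is orthogonal to $\alpha$. By (D) we get $C_{\bG}(x)=C_{\mathbf{K}}(x)\mathbf{H}$ and $|C_S(x)|=(q-\epsilon)|\mathbf{H}^F|$. The class size of $x$ is therefore
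\[
 q^5(q+\epsilon)(q^4+q^2+1)\qquad\text{or}\qquad q^9(q+\epsilon)(q^8+q^4+1)
\]
respectively, and both numbers are divisible by $3$.
\end{proof}

\begin{lm}\label{Five}
If $5\mid q^2+1$, then $E_8(q)$ is not a $cl_5$ group.
\end{lm}
\begin{proof}
Take the roots to be $\pm e_i\pm e_j$ and the vectors $\frac12(\pm e_1\pm\dots\pm e_8)$ with an even number of minus signs, and identify the cocharacter lattice $Y$ with the root lattice. Let $w\in W(D_8)\leq W$ send $e_1,e_2,e_3$ to $e_2,-e_1,-e_3$ and fix the other $e_i$. By (C) we may work in a maximal torus for which $F$ acts on $Y$ as $qw$.

Put $\lambda=2e_1+2qe_2\in Y$ and $x=\lambda(\zeta)$, where $\zeta$ is a primitive fifth root of unity. Since $qw\lambda-\lambda=-2(q^2+1)e_1\in5Y$, the $5$-element $x$ lies in $S$. A root involving $e_1$ or $e_2$ pairs with $\lambda$ to give $\pm2$, $\pm2q$, $\pm2\pm2q$ or $\pm1\pm q$, and none of these is divisible by $5$. So the roots of $C_{\bG}(x)$ are the $\pm e_i\pm e_j$ with $i,j\geq3$. They form a system $D_6$, on which $w$ acts as a graph automorphism, while on the span of $e_1,e_2$ the characteristic polynomial of $w$ is $\Phi_4$. By (D),
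\[
 |C_S(x)|=(q^2+1)\cdot q^{30}(q^6+1)\prod_{i=1}^5(q^{2i}-1).
\]
If $(q^2+1)_5=5^a$, this number has $5$-part $5^{4a}$. But $|S|$ is divisible by $(q^8-1)(q^{12}-1)(q^{20}-1)(q^{24}-1)$, whose $5$-part is $5^{4a+1}$. Hence $x$ is not $5$-central.
\end{proof}

All simple groups have now been considered, and Theorem~\ref{Simple} follows.

\section{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be a $cl_p$ group with composition series $1=G_0\lhd G_1\lhd\dots\lhd G_m=G$. Let $i$ be least such that $G_i$ has non-abelian Sylow $p$-subgroups, and put $S=G_i/G_{i-1}$. By Lemma~\ref{Inherit}, all $p$-elements of $G_i$ and of $S$ are $p$-central in these groups. The Sylow $p$-subgroups of $G_{i-1}$ are abelian, so by Proposition~\ref{Ext} those of $S$ are not. Thus the composition factor $S$ is a simple $cl_p$ group, and by Theorem~\ref{Simple} the simple $cl_p$ groups are exactly those listed.
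\end{proof}

\end{document}
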